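\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\elndt}{\mathsf{eLNDT}}
\newcommand{\pelndt}{\mathsf{eLNDT}^{+}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\por}[1]{\vee_{\!#1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\step}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\tall}[1]{\begin{array}[b]{@{}c@{}}#1\end{array}}

\title{A short proof of the positive simulation\\ for branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
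\maketitle

\begin{abstract}
\noindent
The sequent calculus $\elndt$ of Buss, Das and Knop reasons about non-deterministic branching programs. Das and Delkos proved that its positive fragment $\pelndt$ polynomially simulates it over positive sequents.

We give a short, self-contained proof of this theorem. Like the original, it follows Atserias, Galesi and Pudl\'ak in distinguishing cases on the number of true variables. However, it uses a single translation and no intermediate proof system, and everything it needs about counting comes from one induction on a list of variables. A proof of size $s$ in $m$ variables is turned into a positive proof of size $O(m^3s^2)$.
\end{abstract}

\section{Introduction}

\emph{Proof complexity} asks how long the proofs of a tautology must be in a given system \cite{CR79}. Many systems are obtained by fixing a model of computation for the lines of a proof, and one may then ask whether a restriction that weakens the model also weakens the system.

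For the removal of negation, the answer is often no. Atserias, Galesi and Pudl\'ak \cite{AGP02} showed that the negation-free sequent calculus quasipolynomially simulates the full calculus on negation-free sequents. The simulation became polynomial through the work of Je\v r\'abek \cite{Jer11} and of Buss, Kabanets, Kolokolova and Kouck\'y \cite{BKKK17}.

This paper concerns the same question for \emph{non-deterministic branching programs} (NBPs). Such a program is \emph{positive} if each $0$-edge is accompanied by a $1$-edge with the same endpoints \cite{GS92}. Buss, Das and Knop \cite{BDK20} introduced a calculus $\elndt$ for NBPs. Das and Delkos \cite{DD25} defined its positive fragment $\pelndt$ and proved that it polynomially simulates $\elndt$ over positive sequents.

Their proof, the only one we know of, has three stages. The first moves to a system with negative literals, and shows that positive formulas are provably equivalent to their translations. The second substitutes threshold programs for the negative literals, landing in a family of systems with additional initial sequents. The third removes those initial sequents. It draws on earlier lemmas about thresholds, which lower the threshold, move a variable to the front of the argument list, and merge and split argument lists.

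\subsection{Contribution}

We prove the same theorem directly. Suppose that exactly $k$ variables are true, and consider a node that queries $p$. Put a \emph{guard} on its $0$-edge: a positive program that lets a run continue only if at least $k$ variables other than $p$ are true. When $p$ is false, the guard lets the run through. When $p$ is true, the guard stops it, so we can add a parallel $1$-edge into the guard without changing the result. The node is now positive.

Three features of this construction shorten the proof.
\begin{itemize}
\item The guard leads directly into the old subprogram. Negative literals never appear, and neither do intermediate systems.
\item The guard reads the variables in the same order as the threshold program that fixes $k$, skipping only $p$. The two can be compared level by level, so we never reorder, merge or split a list.
\item Decisions that are already positive get no guard. The translation therefore leaves the conclusion unchanged, and there is nothing to translate back.
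\end{itemize}
The whole argument consists of Lemmas~\ref{lem:basic}, \ref{lem:count} and~\ref{lem:slice}, followed by a chain of cuts. It relies on no outside result.

\subsection{Earlier work}

Replacing $\neg p$ by a threshold of the other variables is Berkowitz's method for slice functions \cite{Ber82}; see also \cite{Weg85}. Its use on proofs, with one copy of the proof for each $k$, is due to \cite{AGP02}. That only a few properties of thresholds are needed for this is also known from \cite{AGP02,Jer11}.

The closest work is \cite{DD25}, from which we take the positive threshold programs and the derived rules in Lemma~\ref{lem:basic}(b,c). Up to a convention for negative thresholds, our guards are the `threshold decisions' of that paper with first argument $0$. Programs that are correct only for a fixed number of true inputs also appear in \cite{DD26}, where they serve to negate NBPs within $\elndt$. What we add is the one-step translation, and the direct induction that verifies it.

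\section{Preliminaries on the two proof systems}

We use the systems as they are presented in \cite{DD25}.

\subsection{Formulas and the system \texorpdfstring{$\elndt$}{eLNDT}}

\emph{Formulas} are built from propositional variables $p,q,r,\dots$ and a separate supply of \emph{extension variables} $e$:
\[
A,B \ ::=\ 0 \ \mid\ 1 \ \mid\ p \ \mid\ e \ \mid\ A\vee B \ \mid\ ApB .
\]
The \emph{decision} $ApB$ has the value of $A$ when $p$ is false, and that of $B$ when $p$ is true. Only propositional variables may be queried. Extension variables name shared subprograms. They are defined by a list of \emph{extension axioms} $\{e_i\leftrightarrow A_i\}_{i<n}$, where the extension variables of $A_i$ are among $e_0,\dots,e_{i-1}$. The axiom $e_i\leftrightarrow A_i$ stands for the two sequents $e_i\to A_i$ and $A_i\to e_i$. The two sides of a sequent are multisets of formulas.

\begin{definition}[System $\elndt$]
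A \emph{proof} is a list of sequents, each of which is an extension axiom, is one of the initial sequents
\[
0\to{} \qquad\qquad {}\to 1 \qquad\qquad p\to p,
\]
or follows from earlier sequents by weakening or contraction on either side, or by one of these rules:
\begin{gather*}
\step{\cut}{\Sigma\to\Pi,A \quad \Sigma,A\to\Pi}{\Sigma\to\Pi}
\qquad
\step{\vee\text{-}l}{\Sigma,A\to\Pi \quad \Sigma,B\to\Pi}{\Sigma,A\vee B\to\Pi}
\qquad
\step{\vee\text{-}r}{\Sigma\to\Pi,A,B}{\Sigma\to\Pi,A\vee B}
\\[1ex]
\step{p\text{-}l}{\Sigma,A\to\Pi,p \quad \Sigma,p,B\to\Pi}{\Sigma,ApB\to\Pi}
\qquad
\step{p\text{-}r}{\Sigma\to\Pi,A,p \quad \Sigma,p\to\Pi,B}{\Sigma\to\Pi,ApB}
\end{gather*}
\end{definition}

Proofs are dag-like, so a line may be used many times. As usual, the conclusion of a finished proof contains no extension variables, although those of our lemmas will. \emph{Size} is the number of symbols, with each variable counted as one symbol. We include the extension axioms in the size of a proof. This is harmless, since an axiom that is never used can be dropped or replaced by $e\leftrightarrow 0$.

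\subsection{The positive fragment}

A decision is \emph{positive} if it has the following form, for any $A$ and $B$:
\[
A\por p B \ :=\ Ap(A\vee B).
\]
It has the value of $A\vee(p\wedge B)$. A formula or sequent is \emph{positive} if all the decisions occurring in it are.

\begin{definition}[System $\pelndt$]
In an $\pelndt$ proof all formulas, including those in extension axioms, are positive. The rules are those of $\elndt$, with the two decision rules replaced by:
\[
\step{p^+\text{-}l}{\Sigma,A\to\Pi \quad \Sigma,p,B\to\Pi}{\Sigma,A\por p B\to\Pi}
\qquad
\step{p^+\text{-}r}{\Sigma\to\Pi,A,p \quad \Sigma\to\Pi,A,B}{\Sigma\to\Pi,A\por p B}
\]
\end{definition}

From now on we leave weakenings implicit. We also say that $e$ \emph{unfolds} to $A$ if $e\leftrightarrow A$ is an axiom. In that case one cut replaces $e$ by $A$, or $A$ by $e$, on either side of a sequent.

\subsection{Some derived rules}

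\begin{lemma}[Derived rules]\label{lem:basic}
For positive formulas, $\pelndt$ derives the following in a constant number of steps, apart from weakenings:
\begin{enumerate}
\item[(a)] $A\to A$;
\item[(b)] $A\to A\por p B$, and $p,B\to A\por p B$;
\item[(c)] $\Sigma,A\por p B\to\Pi,A'\por p B'$, from the hypotheses $\Sigma,A\to\Pi,A'$ and $\Sigma,B\to\Pi,B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), introduce a fresh axiom $e\leftrightarrow A$ and cut $A\to e$ against $e\to A$. Each sequent in (b) follows by $p^+$-$r$ from two weakened instances of (a). For (c), cut the hypotheses against (b) to get $\Sigma,A\to\Pi,A'\por p B'$ and $\Sigma,p,B\to\Pi,A'\por p B'$. Then apply $p^+$-$l$.
\end{proof}

\section{Guards and their basic properties}

All lists below consist of distinct propositional variables. We write $\varepsilon$ for the empty list, and $\bq-p$ for the list $\bq$ with $p$ deleted if it occurs.

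\begin{definition}[Guards and thresholds]
For a list $\bq$, an integer $c$ and a positive formula $A$, the \emph{guard} $g^{\bq}_c[A]$ is a single extension variable, with axiom:
\[
\begin{array}{r@{\ \leftrightarrow\ }ll}
g^{\varepsilon}_c[A] & A & \text{if } c\le 0,\\[2pt]
g^{\varepsilon}_c[A] & 0 & \text{if } c>0,\\[2pt]
g^{r\bq}_c[A] & g^{\bq}_c[A]\por r g^{\bq}_{c-1}[A].
\end{array}
\]
The \emph{threshold} $t^{\bq}_c$ is the guard $g^{\bq}_c[1]$.
\end{definition}

Thus $g^{\bq}_c[A]$ says that $A$ is true and at least $c$ variables of $\bq$ are true. Its axiom is positive. Once the extension variables of $A$ have been defined, the finitely many guards on which $g^{\bq}_c[A]$ depends can be introduced in order of the length of their lists.

The next lemma contains all the counting that we need.

\begin{lemma}[Counting]\label{lem:count}
Let $\bq$ be a list, $p$ a propositional variable, $c$ an integer and $A$ a positive formula. Put $\delta=1$ if $p$ occurs in $\bq$, and $\delta=0$ otherwise. The following sequents have $\pelndt$ proofs of size $O((|\bq|+1)^2|A|)$, not counting the axioms for the extension variables of $A$:
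\begin{enumerate}
\item[(1)] $g^{\bq-p}_c[A]\to A$;
\item[(2)] $t^{\bq}_c,\,A\to p,\,g^{\bq-p}_c[A]$;
\item[(3)] $p,\,g^{\bq-p}_c[A]\to t^{\bq}_{c+\delta}$;
\item[(4)] ${}\to t^{\bq}_c$, if $c\le 0$;
\item[(5)] $t^{\bq}_c\to{}$, if $c>|\bq|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\bq$, for all $c$ at once.

Let $\bq=\varepsilon$, so that $\delta=0$. If $c>0$, the guard and the threshold both unfold to $0$, and (1), (2), (3) and (5) follow from $0\to{}$. If $c\le0$, they unfold to $A$ and $1$ respectively. Then (1) and (2) follow from $A\to A$, while (3) and (4) follow from ${}\to1$.

Now pass from $\bq$ to $r\bq$. The threshold $t^{r\bq}_c$ unfolds to $t^{\bq}_c\por r t^{\bq}_{c-1}$. So (4) follows from the inductive hypothesis for $c$ by Lemma~\ref{lem:basic}(b), and (5) follows from the inductive hypotheses for $c$ and $c-1$ by $r^+$-$l$. For (1)--(3), write $g_c$ for $g^{\bq-p}_c[A]$. There are two cases.

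\emph{Case $r\ne p$.} The new guard unfolds to $g_c\por r g_{c-1}$, and $\delta$ is unchanged. After unfolding, the required sequents are:
\begin{align*}
g_c\por r g_{c-1} &\to A,\\
t^{\bq}_c\por r t^{\bq}_{c-1},\ A &\to p,\ g_c\por r g_{c-1},\\
p,\ g_c\por r g_{c-1} &\to t^{\bq}_{c+\delta}\por r t^{\bq}_{c-1+\delta}.
\end{align*}
Each follows from its inductive hypotheses for $c$ and $c-1$: the first by $r^+$-$l$, the other two by Lemma~\ref{lem:basic}(c).

\emph{Case $r=p$.} The new guard is $g_c$ itself, so (1) is the inductive hypothesis. As $p$ does not occur in $\bq$, the value of $\delta$ changes from $0$ to $1$. We derive the unfolded forms of (2) and (3) by:
\[
\step{p^+\text{-}l}
 {t^{\bq}_c,A\to p,g_c \qquad p,t^{\bq}_{c-1},A\to p,g_c}
 {t^{\bq}_c\por p t^{\bq}_{c-1},\,A\to p,g_c}
\qquad
\step{\cut}
 {p,g_c\to t^{\bq}_c \qquad p,t^{\bq}_c\to t^{\bq}_{c+1}\por p t^{\bq}_c}
 {p,g_c\to t^{\bq}_{c+1}\por p t^{\bq}_c}
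\]
The left premisses are inductive hypotheses. The right premisses are a weakening of $p\to p$ and an instance of Lemma~\ref{lem:basic}(b), respectively.

As for size, the proof for $(\bq,c)$ uses only the instances $(\bq',c')$ with $\bq'$ a suffix of $\bq$ and $c-|\bq|\le c'\le c$. We derive each of these once, using a constant number of lines and axioms of size $O(|A|)$.
\end{proof}

\section{Positive simulation by guarding decisions}

We can now prove the theorem of Das and Delkos \cite[Section~6]{DD25}.

\begin{theorem}\label{thm:main}
$\pelndt$ polynomially simulates $\elndt$ over positive sequents. More precisely, from an $\elndt$ proof of a positive sequent, of size $s$ and with $m\ge1$ propositional variables, one can construct in polynomial time an $\pelndt$ proof of the same sequent of size $O(m^3s^2)$.
\end{theorem}

A proof without propositional variables has no decisions, and so is already positive. For the rest of the section, fix a proof $P$ as in the theorem, with conclusion $\Gamma\to\Delta$ and extension axioms $\{e_i\leftrightarrow A_i\}_{i<n}$. Let $\bx$ list its $m$ propositional variables, and write $t_k$ for $t^{\bx}_k$.

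\subsection{Translating formulas}

\begin{definition}[Guarded translation]
For $0\le k\le m$, define $A^k$ by:
\[
\begin{array}{r@{\ :=\ }ll}
A^k & A & \text{if $A$ is $0$, $1$ or a propositional variable,}\\[2pt]
(A\vee B)^k & A^k\vee B^k,\\[2pt]
(A\por p B)^k & A^k\por p B^k,\\[2pt]
(ApB)^k & g^{\bx-p}_k[A^k]\por p B^k & \text{if $ApB$ is not a positive decision.}
\end{array}
\]
Each $e_i^k$ is a fresh extension variable, with axiom $e_i^k\leftrightarrow A_i^k$.
\end{definition}

We translate $A_0,e_0,A_1,e_1,\dots$ in this order, and then the other formulas of $P$, introducing guards as they are needed. Every new extension variable is then defined in terms of earlier ones. Since a guard is a single symbol, structural induction gives:

\begin{observation}\label{obs}
$A^k$ is positive and has size $O(|A|)$. If $A$ is positive and has no extension variables, then $A^k=A$.
\end{observation}

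\begin{example}[Negation]
Let $\bx=p,q,r$. The formula $1p0$ computes $\neg p$. Its translation for $k=1$ is $t^{qr}_1\por p 0$, which computes $q\vee r$. The two agree whenever exactly one variable is true.
\end{example}

\subsection{Translating proofs}

\begin{lemma}[Exactly $k$ true variables]\label{lem:slice}
For $0\le k\le m$, the sequent $t_k,\Gamma\to\Delta,t_{k+1}$ has an $\pelndt$ proof of size $O(m^2s^2)$.
\end{lemma}

\begin{proof}
Abbreviate $t_k,\Sigma\to\Pi,t_{k+1}$ by $\Sigma\Rightarrow\Pi$. All rules allow side formulas, so they apply equally to sequents written with $\Rightarrow$. For each line $\Sigma\to\Pi$ of $P$ in turn, we derive $\Sigma^k\Rightarrow\Pi^k$. By Observation~\ref{obs}, the last of these is the required sequent.

Initial sequents and extension axioms translate to initial sequents and extension axioms, which we weaken. Structural steps, cuts and $\vee$-steps translate to steps of the same kind.

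It remains to treat a decision step. Let $D$ be the translation of its principal formula $ApB$. To lighten notation, from here on $A,B,\Sigma,\Pi$ denote the translations of the corresponding parts of the step. We must derive:
\[
\step{(L)}{\Sigma,A\Rightarrow\Pi,p \qquad \Sigma,p,B\Rightarrow\Pi}{\Sigma,D\Rightarrow\Pi}
\qquad\qquad
\step{(R)}{\Sigma\Rightarrow\Pi,A,p \qquad \Sigma,p\Rightarrow\Pi,B}{\Sigma\Rightarrow\Pi,D}
\]

\emph{The original decision is not positive.} Then $D=G\por p B$, where $G=g^{\bx-p}_k[A]$. Lemma~\ref{lem:count}(1)--(3), with $\bq=\bx$, $c=k$ and $\delta=1$, gives:
\[
G\to A, \qquad\qquad A\Rightarrow p,G, \qquad\qquad p,G\Rightarrow{}.
\]
For $(L)$, cut the first premiss against $G\to A$ to get $\Sigma,G\Rightarrow\Pi,p$, and continue:
\[
\step{p^+\text{-}l}
 {\tall{\step{\cut}{\Sigma,G\Rightarrow\Pi,p \qquad p,G\Rightarrow{}}{\Sigma,G\Rightarrow\Pi}}
  \qquad \Sigma,p,B\Rightarrow\Pi}
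 {\Sigma,G\por p B\Rightarrow\Pi}
\]
For $(R)$, cut the first premiss against $A\Rightarrow p,G$ to get $\Sigma\Rightarrow\Pi,G,p$, and use this twice:
\[
\step{p^+\text{-}r}
 {\Sigma\Rightarrow\Pi,G,p \qquad
  \tall{\step{\cut}{\Sigma\Rightarrow\Pi,G,p \qquad \Sigma,p\Rightarrow\Pi,B}{\Sigma\Rightarrow\Pi,G,B}}}
 {\Sigma\Rightarrow\Pi,G\por p B}
\]

\emph{The original decision is positive.} Then $B=A\vee C$ and $D=A\por p C$ for some $C$. Lemma~\ref{lem:basic}(a) and the $\vee$-rules give $A\to B$, $\ C\to B$ and $B\to A,C$.

For $(L)$, cut the second premiss against $A\to B$ and against $C\to B$, obtaining $\Sigma,p,A\Rightarrow\Pi$ and $\Sigma,p,C\Rightarrow\Pi$. A cut on $p$ between the former and the first premiss gives $\Sigma,A\Rightarrow\Pi$. Now apply $p^+$-$l$.

For $(R)$, cut the two premisses on $p$, and cut the result against $B\to A,C$. This gives $\Sigma\Rightarrow\Pi,A,C$. Now apply $p^+$-$r$ to the first premiss and this sequent.

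Finally we bound the size. There are at most $s$ non-positive decisions in $P$. For each, the guard axioms and the use of Lemma~\ref{lem:count} cost $O(m^2s)$ symbols. Apart from these, a line of $P$ of size $\ell$ becomes $O(\ell)$ lines of size $O(\ell)$, weakenings included, which makes $O(s^2)$ symbols in all.
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:count}(4,5) and Lemma~\ref{lem:slice} provide proofs of:
\[
{}\to t_0, \qquad\qquad
t_k,\Gamma\to\Delta,t_{k+1}\quad(0\le k\le m), \qquad\qquad
t_{m+1}\to{}.
\]
Cutting on $t_0,t_1,\dots,t_{m+1}$ in turn yields $\Gamma\to\Delta$. The extension axioms form a valid list: take those for the thresholds, then those for $k=0,\dots,m$ in turn, omitting guards already listed, and finally those introduced by Lemma~\ref{lem:basic}(a). The total size is $O(m^3s^2)$, and every step of the construction takes polynomial time.
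\end{proof}

\begin{remark}[Extension variables in the conclusion]
Suppose that the axioms of $P$ begin with a list $\mathcal B$ of positive axioms. We may then allow the variables defined by $\mathcal B$ to occur in $\Gamma\to\Delta$. Keep $\mathcal B$, and put $e^k:=e$ for these variables. The translation then fixes $\mathcal B$ and the conclusion, and the rest of the proof is unchanged.
\end{remark}

\section{Conclusions}

We have obtained the simulation of $\elndt$ by $\pelndt$ from one local operation on branching programs: guard the $0$-edge of a node, then add the parallel $1$-edge. Checking this operation takes the three sequents of Lemma~\ref{lem:count}(1)--(3), and the other two sequents of that lemma close the case distinction.

Like the original proof, ours reuses lines, since each level of the induction in Lemma~\ref{lem:count} shares the sequents of the level below. It therefore does not address the question about tree-like proofs mentioned in \cite{DD25}.

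\end{document}
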